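\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Cert}{\textsf{Certify}}

\title{Differentially Private Densest Subgraph, Minimum Cut and\\
Core Numbers in Fully Dynamic Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the continual release model, a private algorithm publishes a solution after each of $T$ updates to an $n$-vertex graph. If edges are only inserted, then the densest subgraph, the minimum cut value and the core numbers can be released with constant multiplicative and polylogarithmic additive error. If edges are also deleted, the known additive errors are polynomial. We show that polylogarithmic error is still possible. For all three problems we give polynomial-time, event-level $(\eps,\delta)$-private algorithms for fully dynamic streams, with relative error $\eta$ and additive error $\tilde O(1/(\eta\eps))$. They release the dense set and the cut as well as their values. The densest subgraph algorithm uses $\tilde O(n/(\eta^2\eps))$ space, so it matches the best insertion-only algorithm in both error and space up to logarithmic factors. We also prove that its additive error is optimal up to such factors. The algorithms build on the blocklisting and sparse recovery approach of Cummings et al.~\cite{CEM25} to counting distinct elements. The main new tool is a cascade of blocklists, in which the edges on each list are represented by a public synthetic graph.
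\end{abstract}

\section{Introduction}

Links in social, financial and communication networks appear and disappear. An analyst who watches such a network may want to know where its densest community lies, how easily it can be disconnected, and how central each vertex is. The links are often sensitive, and every published answer reveals something about them.

The \emph{continual release} model~\cite{DNPR10,CSS11} asks that the whole sequence of answers be differentially private (DP)~\cite{DMNS06}. We consider \emph{fully dynamic} streams, in which each timestep inserts an edge, deletes an edge, or does nothing. Privacy is at the \emph{event level}: the outputs must hide whether one edge was present during one interval of time.

Insertion-only streams are well understood. Fichtenberger, Henzinger and Ost~\cite{FHO21} tracked the maximum density and the minimum cut value within a factor $1+\eta$ and polylogarithmic additive error. Epasto, Liu, Mukherjee and Zhou~\cite{ELMZ24} released the dense set itself, and all core numbers, in $\tilde O(n)$ space. Zhou~\cite{Zho25} sharpened the bounds for densest subgraph. These algorithms rely on monotonicity. The optimum grows by a factor $1+\eta$ only $O(\eta^{-1}\log n)$ times, so the answer rarely has to change.

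With deletions the answer may have to change polynomially often. Polynomial lower bounds are known for several fully dynamic problems~\cite{ELMZ24,RS25}, but they apply only to algorithms with no multiplicative error. Aryanfard, Henzinger, Saulpic and Sricharan~\cite{AHSS25} showed that for such algorithms, polynomial error can be necessary even without deletions. They also showed that multiplicative error does not help under the stronger item-level notion of privacy. This leaves one case open:
\begin{quote}
\emph{Under event-level privacy, do the $(1+\eta)$-approximations with polylogarithmic additive error survive deletions?}
\end{quote}
We show that they do for densest subgraph, minimum cut and core numbers.

Our starting point is the algorithm of Cummings, Epasto, Mao, Mukherjee, Ou and Zhong~\cite{CEM25} for counting distinct elements in turnstile streams. It limits the influence of each item by placing items that occur too often on a \emph{blocklist}. It saves space by keeping subsamples in sparse recovery structures. A private count conceals the overflows of these structures, and privacy is proved by coupling the algorithm to one that stores everything.

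The blocklist needs two changes for graph optimization. First, an edge that occurs once in the stream can belong to polynomially many different solutions. We therefore count occurrences in what the algorithm \emph{publishes}. Our algorithms keep public synthetic graphs, and correct them by publishing sets of vertex pairs on which they are wrong.

\begin{definition}[Exposure, informal]
The \emph{exposure} of an edge is the number of published corrections, since the edge arrived, that contain the edge and were computed using it.
\end{definition}

Second, blocklisted edges cannot be discarded, because they may make up the entire optimal solution. We treat the blocklist as a new dynamic graph, with its own synthetic graph and its own blocklist. Every correction improves a synthetic graph in proportion to the number of edges it exposes. As a result, at most half of the edges that enter one list ever reach the next. After $O(\log T)$ lists no edge is left, and each edge has been exposed only polylogarithmically often.

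\subsection{Our Contributions}

A number $v$ is an \emph{$(\eta,\alpha)$-approximation} of $f$ if $|v-f|\le\eta f+\alpha$. A solution is $(\eta,\alpha)$-approximate if its objective value is an $(\eta,\alpha)$-approximation of the optimum. The notation $\tilde O$ hides factors polylogarithmic in all parameters.

\begin{theorem}[Main (Informal), Corollary~\ref{cor:dense}]
There is a polynomial-time $(\eps,\delta)$-DP algorithm for fully dynamic streams that releases an $(\eta,\tilde O(1/(\eta\eps)))$-approximate densest subgraph and density at every timestep, using $\tilde O(n/(\eta^2\eps))$ space.
\end{theorem}

The same cascade handles the other two problems, without the space bound.

\begin{theorem}[Informal, Corollary~\ref{cor:others}]
There are polynomial-time $(\eps,\delta)$-DP algorithms for fully dynamic streams that release, at every timestep, $(\eta,\tilde O(1/(\eta\eps)))$-approximations of a minimum cut, of its value, and of the core numbers of all vertices.
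\end{theorem}

For densest subgraph we show that this tradeoff between the two kinds of error is the right one.

\begin{theorem}[Informal, Theorem~\ref{thm:lb}]
If $n$ and $T$ are at least fixed polynomials in $1/(\eta\eps)$, then privately releasing $(\eta,\alpha)$-approximate densest subgraphs requires $\alpha=\Omega(1/(\eta\eps))$. For $\eta=0$, the optimal error on long streams is $\tilde\Theta(\sqrt{n/\eps})$.
\end{theorem}

\paragraph{Comparison to prior work}
To our knowledge, the earlier fully dynamic algorithms for these problems come from generic methods and have polynomial additive error. Periodic recomputation gives error $\tilde O(T^{1/3})$ for constant $\eps$~\cite{JRSS23,RS25}. Continually releasing a noisy graph gives error polynomial in $n$~\cite{FHU23}. For insertion-only densest subgraph, \cite{Zho25} obtains additive error $\tilde O(1/(\eta\eps))$ in space $\tilde O(n/(\eta^2\eps))$. We obtain the same bounds with deletions, at the price of more logarithmic factors. For releasing all core numbers, our factor $1+\eta$ compares with the factor $2+\eta$ of the insertion-only algorithm in~\cite{ELMZ24}, which however uses less space. Several insertion-only algorithms satisfy pure DP, whereas ours need $\delta>0$.

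\subsection{Related Work}

\textbf{DP turnstile streams.} Jain et al.~\cite{JKR23} counted distinct elements by ignoring items that change state too often, and \cite{CEM25} made this approach space-efficient. Aamand, Chen and Silwal~\cite{ACS26} showed that multiplicative error avoids polynomial additive error for distinct elements and the second moment. They asked whether this happens for other problems, including on dynamic graphs. Qiu and Yi~\cite{QY22} studied linear queries on dynamic data with additive error.

\textbf{Private multiplicative weights.} Correcting a public hypothesis on privately discovered mistakes is the method of~\cite{HR10,GRU12}. The closest work to ours in technique is PREM~\cite{GGK25}, which achieves relative error for a batch of linear queries on a static dataset. Eli\'a\v{s} et al.~\cite{EKK26} extended it to release a static synthetic graph in polynomial time, with additive error $\tilde O(n)$ on cuts. Our update rule is Winnow~\cite{Lit88}, with weights bounded from below as in~\cite{AW98}. Retiring items after a bounded number of positive answers appears in~\cite{KMS21}. Our Lemma~\ref{lem:charge} is a form of the target charging technique of Cohen and Lyu~\cite{CL23}.

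\textbf{Static private graph optimization.} Gupta et al.~\cite{GLM10} found a minimum cut by combining the exponential mechanism~\cite{MT07} with cut counting. Perturbing vertex terms and then solving exactly was used for cut problems in~\cite{DMN23,CDFZ24}. We use both ideas. The extra property we need is that these mechanisms essentially charge only the edges of the solution they return.

\textbf{Non-private graph streams.} Uniform edge sampling preserves dense subgraphs~\cite{MTVV15,EHW16}. The sparse recovery structure we use is due to Ganguly~\cite{Gan07}.

\section{Preliminaries}

Let $V=[n]$ with $n\ge3$, let $U$ be the set of vertex pairs, and let $N=|U|$. A weighted graph is a vector $H\in\mathbb R_{\ge0}^U$, and we identify an edge set with its indicator vector. For $Q\subseteq U$ write $H(Q)=\sum_{e\in Q}H(e)$. For $X\subseteq V$, let $U[X]$ be the pairs inside $X$ and $\partial X$ the pairs with exactly one end in $X$. Define
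\[
\den_H(X)=\frac{H(U[X])}{|X|},\qquad \den(H)=\max_{X\ne\emptyset}\den_H(X),\qquad \mc(H)=\min_{\emptyset\ne X\subsetneq V}H(\partial X).
\]
The core number $\core_G(v)$ is the largest minimum degree of an induced subgraph of $G$ that contains $v$.

A stream $x$ is a sequence of $T$ updates, fixed in advance. Each update inserts an absent edge, deletes a present edge, or is empty. The graph starts empty, and $G_t$ is the graph after update $t$.

\begin{definition}[Event-level privacy]
Streams $x,x'$ are \emph{neighbors} if, possibly after swapping them, there are a pair $e$ and an interval $I\subseteq[T]$ such that $G'_t=G_t+\one_e$ for $t\in I$ and $G'_t=G_t$ for $t\notin I$. An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-DP} if all neighbors and all sets $O$ of output sequences satisfy $\Pr[\mathcal A(x)\in O]\le\exp(\eps)\Pr[\mathcal A(x')\in O]+\delta$.
\end{definition}

This covers erasing one update together with the next update of the same edge, if there is one. Space is measured in words, and we adopt the usual convention that a weight or a noise value fits in a word.

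\begin{fact}[Binary mechanism~\cite{DNPR10,CSS11}]\label{fact:bm}
For sequences in $\{-1,0,1\}^T$, with neighbors at $\ell_1$-distance at most $2$, there is an $(\eps/2,0)$-DP algorithm that continually releases prefix sums in $O(\log 2T)$ space. With probability $1-\beta'$, all its errors are $O(\eps^{-1}\log^3(2T/\beta'))$.
\end{fact}

This applies to the edge counts $|G_t|$, since the increments of neighboring streams differ by one in at most two places.

\paragraph{Parameters.} The inputs are $\eps,\eta\in(0,1]$ and $\delta,\beta\in(0,1/2]$, where $\beta$ is the failure probability. Put $\Lambda=\log(nT/(\beta\delta))$ and
\begin{gather*}
\gamma=\frac\eta5,\qquad J=\lfloor\log_2T\rfloor+1,\qquad L=\lceil\log_2N\rceil,\qquad \kappa=\frac{\gamma}{4J},\qquad W=\Big\lceil\frac{128\ln N}{\kappa^2}\Big\rceil,\\
M=3(L+1)JW+4\ln\frac2\delta,\qquad \eps_0=\frac{\eps}{\sqrt{640M\ln(2/\delta)}},\qquad R=\lceil64T\ln N\rceil,\qquad \beta_0=\min\Big\{\beta,\frac\delta8\Big\},\\
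\Pi=2nJ(L+2)^2(T+R+1),\qquad \zeta=\frac{\beta_0}{4\Pi},\qquad \Delta=\frac2{\eps_0}\ln\frac{4n^6}{\zeta},\qquad A=6J\Delta .
\end{gather*}
Here $J$ will be the number of lists, $W$ the exposure allowed on each list, and $\Delta$ a bound on the noise. We have $A=O(\Lambda^5/(\eta\eps))$. Since $\Delta\ge\sqrt W$, we also have $\Delta\ge4$ and $\kappa\Delta\ge1$.

\section{Optimizing over a Fully Dynamic Graph}

Section~\ref{sec:alg} gives the algorithms and Section~\ref{sec:results} states their guarantees. Sections~\ref{sec:kset} and~\ref{sec:probes} describe the two tools that they call.

\subsection{Algorithm and Description}\label{sec:alg}

\paragraph{The cascade.} \textsf{Cascade} (Algorithm~\ref{alg:cascade}) stores an edge set $D$ and an exposure $c(e)$ for each $e\in D$. For $j\in[J]$, \emph{tier} $j$ is
\[
F_j=\{e\in D:\ (j-1)W\le c(e)<jW\}.
\]
Thus $F_{j+1}$ is the blocklist of tier $j$. An edge of exposure $JW$ lies in no tier and is ignored. The tiers are secret, and each has a public synthetic graph $w_j$. The data is read only through the \emph{hybrid graphs}
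\[
H_j=F_1+\dots+F_j+w_{j+1}+\dots+w_J\qquad(0\le j\le J).
\]
The graph $H_0$ is public, and $H_j-H_{j-1}=F_j-w_j$. If no edge is ignored then $H_J=D$.

\begin{algorithm}[ht]
\caption{\textsf{Cascade} with public capacity $m$}\label{alg:cascade}
\begin{algorithmic}[1]
\STATE Initialize $D=\emptyset$, and $w_j(e)=1/N$ for all $j\in[J]$ and $e\in U$
\STATE \textbf{Load}$(G)$:
\STATE \quad Give exposure $0$ to the edges of $G\setminus D$, keep the exposures on $G\cap D$, and set $D\leftarrow G$
\STATE \textbf{Correct}$(j,Q,\sigma)$, where $\sigma=\pm1$ and $Q\subseteq U$ comes with a \emph{size} $s(Q)\ge1$:
\STATE \quad For $e\in Q$, multiply $w_j(e)$ by $\exp(\sigma\kappa/2)$ and clip it to $[1/N,1]$
\STATE \quad For $e\in Q\cap(F_1\cup\dots\cup F_j)$, increase $c(e)$ by one
\STATE \quad If the corrections to $w_j$ since it was last initialized have total size at least $32m\ln N$, \emph{reset} all its entries to $1/N$
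\end{algorithmic}
\end{algorithm}

A \emph{lifetime} of an edge is a maximal run of consecutive \textbf{Load} calls that contain it. Resets serve only to save space.

\paragraph{Certifying a bound.} Let $\cQ$ be a family of subsets of $U$ with sizes, and let $a\ge0$. Suppose that $H_0(Q)\le a\,s(Q)$ for all $Q\in\cQ$. The procedure $\Cert^+(\cQ,a)$ (Algorithm~\ref{alg:cert}) tries to carry this bound from $H_0$ to $H_J$, one tier at a time. At tier $j$ it runs a \emph{probe}, which is a noisy search for a set that violates the bound in $H_j$. Such a set shows that $w_j$ is wrong and triggers a correction. The procedure $\Cert^-$ does the same for the bound $H_0(Q)\ge a\,s(Q)$. We use three families, whose probes are defined in Section~\ref{sec:probes}.
\begin{enumerate}
\item A single set $\{Q\}$, with either sign $\sigma$. Tier $j$ calls $\textsf{Test}^\sigma(H_j,Q,\lambda_j)$.
\item $\cQ_{\rm in}=\{U[X]:X\ne\emptyset\}$ with sizes $|X|$ and sign $+$. Tier $j$ calls $\textsf{Dense}(H_j,\lambda_j)$.
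\item $\cQ_{\rm cut}=\{\partial X:\emptyset\ne X\subsetneq V\}$ with sizes $1$ and sign $-$. Tier $j$ calls $\textsf{Cut}(H_j+2^{-i}w_j,\lambda_j)$ for $i=0,\dots,L$, stopping if a call returns a set.
\end{enumerate}

\begin{algorithm}[ht]
\caption{$\Cert^\sigma(\cQ,a)$}\label{alg:cert}
\begin{algorithmic}[1]
\STATE Let $a_0=a$. For $j\in[J]$ let $a_j=(1+2\kappa)a_{j-1}+3\Delta$ if $\sigma=+$, and $a_j=(1-\kappa)a_{j-1}-3\Delta$ if $\sigma=-$
\STATE If $\cQ=\cQ_{\rm cut}$ and $a_J<2\Delta$, return PASS
\FOR{$j=1,\dots,J$}
\STATE Probe $H_j$ as prescribed for $\cQ$, with threshold $\lambda_j=a_j-\sigma\Delta$
\STATE If a set $Q$ is returned, call \textbf{Correct}$(j,Q,\sigma)$ and return FAIL
\ENDFOR
\STATE Return PASS
\end{algorithmic}
\end{algorithm}

\paragraph{Solving the loaded instance.} The procedure \textsf{Solve} works in \emph{rounds}. A round solves the problem on the public graph $H_0$ and then certifies the answer. At the first FAIL a new round begins. If all calls pass, the answer is returned.
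\begin{itemize}
\item \emph{Densest subgraph.} Let $\bar H$ denote $H$ with its entries rounded down to multiples of $1/N$. Find the largest integer $a\ge0$ such that some set $\hat X$ has $\bar H_0(U[\hat X])>a|\hat X|$. Then $\den(H_0)\le a+2$. Run $\Cert^+(\cQ_{\rm in},a+2)$, and run $\Cert^-(\{U[\hat X]\},a)$ with size $|\hat X|$. The answer is $(\hat X,a)$.
\item \emph{Minimum cut.} Find a minimum cut $\partial\hat X$ of $H_0$, and let $a$ be its value. Run $\Cert^-(\cQ_{\rm cut},a)$, and run $\Cert^+(\{\partial\hat X\},a)$ with size $1$. The answer is $(\hat X,a)$.
\item \emph{Core numbers.} Order the vertices $v_1,\dots,v_n$ by repeatedly removing one of minimum weighted degree from $H_0$. Let $d_i$ be the degree of $v_i$ when it is removed, let $k_i=\max_{l\le i}d_l$, and let $S_i=\{v_l:k_l\ge k_i\}$. Let $Q_i^+$ be the pairs joining $v_i$ to later vertices, and $Q_i^-$ the pairs joining $v_i$ to the rest of $S_i$. Run $\Cert^\sigma(\{Q_i^\sigma\},k_i)$ with size $1$, for all $i$ and both signs. The answer for $v_i$ is $k_i$.
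\end{itemize}
If some cascade makes more than $R$ corrections in total, the algorithm aborts and gives a fixed output from then on.

\paragraph{The streaming algorithms.} \textsf{MinCut} and \textsf{Cores} store the graph and use one cascade with $m=N$. At time $t$ they call \textbf{Load}$(G_t)$ and release the result of \textsf{Solve}.

\textsf{Densest} (Algorithm~\ref{alg:densest}) stores only subsamples, and uses a private edge count to choose one that can be recovered. Let $\alpha_0$ be the error bound of Fact~\ref{fact:bm} for $\beta'=\beta_0/4$. Let $r_0$ be the least even integer with $2^{r_0}\ge64nT(L+1)/\beta_0$, and put
\[
b=\frac{2r_0}\gamma,\qquad k=\Big\lceil\max\Big\{\alpha_0,\ \frac{4(3A+2b)}{\gamma}\Big\}\Big\rceil=O\Big(\frac{\Lambda^5}{\eta^2\eps}\Big),\qquad m=5nk .
\]

\begin{algorithm}[ht]
\caption{\textsf{Densest}}\label{alg:densest}
\begin{algorithmic}[1]
\STATE Draw an $nr_0$-wise independent uniform hash function $h:U\to\{0,\dots,2^L-1\}$. For $0\le i\le L$, write $G_t^i=\{e\in G_t:h(e)<2^{L-i}\}$
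\STATE For each $i$, create $\textsf{Cascade}_i$ and $\textsf{KSET}_i$ with capacity $m$, the latter with failure probability $\beta_0/(4T)$
\FOR{$t=1,\dots,T$}
\STATE Update each $\textsf{KSET}_i$ so that it represents $G_t^i$
\STATE Get an estimate $\hat m_t$ of $|G_t|$ from the binary mechanism, clipped to $[0,N]$
\STATE Let $i=i_t$ be the least $i\ge0$ with $2^{-i}\hat m_t\le nk$
\STATE Query $\textsf{KSET}_i$ and \textbf{Load} the result into $\textsf{Cascade}_i$ (abort if the result is NIL)
\STATE Run \textsf{Solve} on $\textsf{Cascade}_i$ to get $(\hat X,a)$, and \textbf{output} $(\hat X,2^ia)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Main Results}\label{sec:results}

The next two statements combine Theorems~\ref{thm:privacy}, \ref{thm:accuracy} and~\ref{thm:space}.

\begin{corollary}\label{cor:dense}
\textsf{Densest} is $(\eps,\delta)$-DP. On every stream, with probability at least $1-\beta$, at all times it outputs an $(\eta,\alpha)$-approximate densest subgraph and an $(\eta,\alpha)$-approximation of $\den(G_t)$, where
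\[
\alpha=O\Big(\frac{\log^5(nT/(\beta\delta))}{\eta\eps}\Big).
\]
It uses $\tilde O(n/(\eta^2\eps))$ space and total time $\mathrm{poly}(n,T,\Lambda,1/\eta,1/\eps)$.
\end{corollary}

\begin{corollary}\label{cor:others}
\textsf{MinCut} and \textsf{Cores} are $(\eps,\delta)$-DP. On every stream, each satisfies the following with probability at least $1-\beta$, at all times and with $\alpha$ as above. \textsf{MinCut} outputs an $(\eta,\alpha)$-approximate minimum cut and an $(\eta,\alpha)$-approximation of $\mc(G_t)$. \textsf{Cores} outputs an $(\eta,\alpha)$-approximation of $\core_{G_t}(v)$ for every $v$. Both use $\tilde O(n^2)$ space between updates and total time $\mathrm{poly}(n,T,\Lambda,1/\eta,1/\eps)$.
\end{corollary}

\subsection{\textsf{KSET} data structure}\label{sec:kset}

\begin{lemma}[{\cite{Gan07}; see \cite[Lemma 1]{CEM25}}]\label{lem:kset}
A \textsf{KSET} with capacity $m$ and failure probability $\beta'$ maintains a subset of $U$ under $T$ insertions and deletions in $O(m\log(NT)\log(m/\beta'))$ space. A query returns NIL or a set of at most $m$ elements. If the current set has at most $m$ elements, the query returns exactly that set with probability at least $1-\beta'$.
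\end{lemma}

The structure is a linear sketch, so an earlier overflow does not affect later queries.

\subsection{Local probes}\label{sec:probes}

Below, $\xi$ and $\xi_v$ are fresh independent integers with $\Pr[\xi=z]\propto\exp(-\eps_0|z|/2)$.
\begin{itemize}
\item $\textsf{Test}^\sigma(H,Q,\lambda)$ returns $Q$ if $\sigma\,(H(Q)+\xi-\lambda s(Q))>0$, and returns $\bot$ otherwise.
\item $\textsf{Dense}(H,\lambda)$ finds the set $X\subseteq V$ that maximizes the score $\bar H(U[X])-\sum_{v\in X}(\lfloor\lambda\rfloor+\xi_v)$. Ties go to smaller sets and are then broken lexicographically. It returns $\bot$ if $X=\emptyset$, and otherwise returns $U[X]$, labeled by $X$.
\item $\textsf{Cut}(H,\lambda)$ assigns the value $H(\partial X)$ to each cut $\partial X$ and the value $\lambda$ to $\bot$. It returns each of these outcomes with probability proportional to $\exp(-\eps_0\cdot\text{value})$.
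\end{itemize}
An outcome \emph{hits} a pair $e$ if it is a set containing $e$.

\begin{definition}[Local pair]\label{def:local}
Distributions $P,P'$ on a finite set of outcomes, some of which are designated as hits, form a \emph{local pair} if
\begin{enumerate}
\item[(a)] $|\ln(P(o)/P'(o))|\le\eps_0$ for every outcome $o$, and
\item[(b)] either $P\ge P'$ on all outcomes that are not hits, or $P\le P'$ on all of them.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:local}
For each of the three probes, each $H$ and each $e$, the output distributions on $H$ and on $H+\one_e$ form a local pair, where the hits are the outcomes that hit $e$.
\end{lemma}

A call to \textsf{Test} or \textsf{Dense} is \emph{bad} if one of its noise values exceeds $\Delta-2$ in absolute value. A call to \textsf{Cut} with $\mu=\mc(H)\ge\Delta$ is \emph{bad} if its outcome has value above $\min\{\mu,\lambda\}+\Delta/2$, or is a cut of value above $2\mu$. All other calls are \emph{good}.

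\begin{lemma}\label{lem:good}
Whatever its input, a call is bad with probability at most $\zeta$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:probes}. To bound the running time, the \emph{implemented} probes differ slightly from these definitions. \textsf{Test} and \textsf{Dense} abort the algorithm on a bad call. \textsf{Cut} aborts if $\mu<\Delta$, and otherwise conditions its outcome on being $\bot$ or a cut of value at most $2\mu$.

\section{Analysis of the Algorithms}\label{sec:analysis}

We treat privacy, accuracy and space in turn. Proofs not given here are in Appendix~\ref{app:analysis}.

\subsection{Privacy}

\begin{theorem}\label{thm:privacy}
\textsf{Densest}, \textsf{MinCut} and \textsf{Cores} are $(\eps,\delta)$-DP.
\end{theorem}

As in~\cite{CEM25}, we compare each algorithm with one that is inefficient but easier to analyze. The \emph{ideal} algorithm stores the graph, loads the true $G_t^{i_t}$ without consulting a \textsf{KSET}, and runs the probes as first defined.

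\begin{lemma}\label{lem:couple}
On every stream, the implemented and ideal algorithms can be coupled so that an event $\mathcal E$ of probability at least $1-\beta_0$ implies all of the following. The two algorithms have the same outputs, every probe call is good, and every loaded graph has at most $m$ edges. For \textsf{Densest}, in addition, all $t$, $i$ and $X\neq\emptyset$ satisfy $|\hat m_t-|G_t||\le k$ and
\begin{equation}\label{eq:sample}
\big|\den_{G_t^i}(X)-2^{-i}\den_{G_t}(X)\big|\le\gamma2^{-i}\den_{G_t}(X)+b .
\end{equation}
\end{lemma}

An edge may be read by polynomially many probes. The next lemma shows that it pays only for those that hit it.

\begin{lemma}\label{lem:charge}
Consider two random walks from the root to a leaf of the same finite tree. Suppose that at each node the two distributions of the next step are equal or form a local pair. Suppose also that every path takes at most $M$ hits at nodes of the second kind. Then the distributions $\mathbf P,\mathbf P'$ of the leaf satisfy $\mathbf P(O)\le\exp(\eps/2)\mathbf P'(O)+\delta/2$ for all $O$.
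\end{lemma}

\begin{lemma}\label{lem:ideal}
The ideal algorithms are $(\eps,\delta/2)$-DP.
\end{lemma}
\begin{proof}
For \textsf{Densest}, fix $h$. The sequence $(i_t)_t$ is $(\eps/2,0)$-DP by Fact~\ref{fact:bm}, and it does not depend on the probes. By composition, it suffices to prove $(\eps/2,\delta/2)$-DP for each fixed sequence $(i_t)_t$. The other two algorithms correspond to $i_t\equiv0$.

Let $x,x'$ be neighbors that differ on the pair $e$ during the interval $I$. The \emph{transcript} is the list of probe outcomes. It determines the synthetic graphs, the thresholds, the corrections, the control flow and the outputs. The exposure of an edge is determined by the transcript and the start of its current lifetime. Hence, after a common transcript prefix, the inputs to the next probe under $x$ and $x'$ are equal or differ by $\one_e$. In the second case we call the probe \emph{critical}. By Lemma~\ref{lem:local}, its two distributions form a local pair.

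Fix a cascade. Its \textbf{Load} calls at times in $I$ are consecutive. So the lifetimes of $e$ are the same under both streams, except that one lifetime under $x'$ may replace at most two under $x$. At a critical probe, the current lifetime of $e$ under either stream, if there is one, is among these three.

If a critical probe at tier $j$ hits $e$, then $e\in F_1\cup\dots\cup F_j$ under one of the streams. The resulting correction increases the exposure of $e$ under that stream. This happens at most $JW$ times per lifetime. There are at most $L+1$ cascades, so every transcript has at most $3(L+1)JW\le M$ critical hits. Now apply Lemma~\ref{lem:charge}, in both directions, to the tree of transcripts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
By Lemma~\ref{lem:couple}, the implemented and ideal outputs are within total variation distance $\beta_0$ on every stream. By Lemma~\ref{lem:ideal}, the implemented algorithm is therefore $(\eps,\delta/2+(1+\exp(\eps))\beta_0)$-DP. Finally, $(1+\exp(\eps))\beta_0\le4\beta_0\le\delta/2$.
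\end{proof}

\subsection{Accuracy}

\begin{theorem}\label{thm:accuracy}
On the event $\mathcal E$, all outputs of the three algorithms are $(\eta,3A)$-approximate.
\end{theorem}

The main point is that no edge falls off the end of the cascade. The \emph{gap} of a correction $(j,Q,\sigma)$, measured just before it is made, is
\[
g=\sigma\big(H_j(Q)-H_{j-1}(Q)\big)=\sigma\big(F_j(Q)-w_j(Q)\big).
\]
The correction is \emph{useful} if
\begin{equation}\label{eq:useful}
g\ge\kappa\max\{H_{j-1}(Q),H_j(Q)\}\qquad\text{and}\qquad g\ge\Delta\,s(Q).
\end{equation}

\begin{lemma}[The blocklists shrink]\label{lem:cascade}
Consider a finite sequence of operations on a cascade. Suppose that there are at most $T$ lifetimes, every loaded graph has at most $m$ edges, and every correction is useful. Then no edge reaches exposure $JW$, and there are at most $R$ corrections.
\end{lemma}
\begin{proof}
For $j\le J+1$, let $n_j$ be the number of lifetimes that reach exposure $(j-1)W$. Let $\Gamma_j$ be the total gap of the corrections to $w_j$. We first show that
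\begin{equation}\label{eq:gap}
\Gamma_j\le32\,n_j\ln N/\kappa .
\end{equation}
If $n_j=0$, a first correction to $w_j$ would have gap at most $w_j(U)=1<\Delta$, so there is none. Assume $n_j\ge1$ and consider the potential
\[
\Phi=\sum_{e\in U}w_j(e)-\sum_{e\in F_j}\big(1+\ln w_j(e)\big).
\]
It starts at $1$, and it is nonnegative because $w\ge1+\ln w$. Three kinds of events change it.

\emph{An edge enters or leaves $F_j$.} Since $w_j(e)\in[1/N,1]$, an entry adds at most $\ln N-1$ and an exit adds at most $1$. A lifetime enters $F_j$ at most once, so these events add at most $n_j\ln N$ in total.

\emph{The weights are updated.} Let $\theta=\kappa/2$. We have $\exp(y)-1\le y+y^2$ for $|y|\le1$, and $w_j(Q)\le H_{j-1}(Q)\le g/\kappa$. So before clipping, $\Phi$ changes by
\[
(\exp(\sigma\theta)-1)\,w_j(Q)-\sigma\theta F_j(Q)\le-\theta g+\theta^2w_j(Q)\le-\theta g/2 .
\]
Clipping a weight down to $1$ does not increase $\Phi$. Clipping up to $1/N$ raises each weight by at most $\theta/N$, and hence raises $\Phi$ by at most $\theta\le\theta g/4$. The update therefore lowers $\Phi$ by at least $\kappa g/8$.

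\emph{The weights are reset.} Afterwards $\Phi\le1+m\ln N$, so a reset adds at most $2m\ln N$. The corrections since the previous initialization have total gap at least $32\Delta m\ln N$. As $\kappa\Delta\ge1$, their terms $\kappa g/8$ sum to at least $4m\ln N$. So all resets together add at most $\kappa\Gamma_j/16$.

Altogether $0\le1+n_j\ln N-\kappa\Gamma_j/8+\kappa\Gamma_j/16$. Since $n_j\ln N\ge1$, this gives~\eqref{eq:gap}.

A correction to $w_i$ increases at most $H_i(Q)\le g/\kappa$ exposures, all of them in tiers $1,\dots,i$. A lifetime counted by $n_{j+1}$ receives $W$ increases while in tier $j$. Therefore
\[
Wn_{j+1}\le\sum_{i=j}^J\frac{\Gamma_i}{\kappa}\le\frac W4\sum_{i=j}^Jn_i .
\]
We claim that $n_{j+1}\le n_j/2$, by downward induction on $j$. The claim for larger indices gives $\sum_{i=j+1}^Jn_i\le2n_{j+1}$, and for $j=J$ this sum is empty. Hence $n_{j+1}\le(n_j+2n_{j+1})/4$, which proves the claim.

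It follows that $n_{J+1}\le T/2^J<1$. Each correction has gap at least $\Delta$, so the number of corrections is at most $\sum_j\Gamma_j/\Delta\le64T\ln N/(\kappa\Delta)\le R$.
\end{proof}

\begin{lemma}\label{lem:cert}
Suppose that $a\ge0$, that $\sigma(H_0(Q)-a\,s(Q))\le0$ for all $Q\in\cQ$, and that all probe calls in $\Cert^\sigma(\cQ,a)$ are good. Then:
\begin{enumerate}
\item Every input to \textsf{Cut} has minimum cut at least $\Delta$.
\item If the procedure fails, its correction is useful.
\item If it passes, every $Q\in\cQ$ satisfies $H_J(Q)\le((1+\gamma)a+A)s(Q)$ when $\sigma=+$, and $H_J(Q)\ge((1-\gamma)a-A)s(Q)$ when $\sigma=-$.
\end{enumerate}
The assumptions on $a$ and $H_0$ hold in every call made by \textsf{Solve}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
Distinct lifetimes in a cascade come from distinct insertions in the stream, so there are at most $T$ of them. By Lemmas~\ref{lem:cert} and~\ref{lem:cascade}, the algorithm does not abort, and $H_J$ always equals the loaded graph $D$. Consider a round in which all calls pass. We repeatedly use $\gamma\le1/5$.

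\emph{Minimum cut.} Lemma~\ref{lem:cert} gives
\[
(1-\gamma)a-A\le\mc(D)\le D(\partial\hat X)\le(1+\gamma)a+A .
\]
So both $a$ and $D(\partial\hat X)$ are within $3\gamma\mc(D)+3A$ of $\mc(D)$.

\emph{Core numbers.} Let $X\ni v_i$, and let $v_l$ be the first vertex of $X$ in the ordering. Its degree within $X$ is at most $D(Q_l^+)\le(1+\gamma)k_l+A$, and $k_l\le k_i$. On the other hand, each $v_l\in S_i$ has $S_l\subseteq S_i$, so its degree within $S_i$ is at least $D(Q_l^-)\ge(1-\gamma)k_i-A$. Thus $|\core_D(v_i)-k_i|\le\gamma k_i+A$, which implies $|\core_D(v_i)-k_i|\le2\gamma\core_D(v_i)+2A$.

\emph{Densest subgraph.} Write $\rho'=\den(D)$. Lemma~\ref{lem:cert} gives
\[
(1-\gamma)a-A\le\den_D(\hat X)\le\rho'\le(1+\gamma)(a+2)+A\le(1+\gamma)a+2A .
\]
So both $a$ and $\den_D(\hat X)$ are within $2\gamma\rho'+3A$ of $\rho'$. This settles the case $i_t=0$.

Now let $i_t\ge1$, $p=2^{-i_t}$ and $\rho=\den(G_t)$. By the minimality of $i_t$ we have $p\hat m_t>nk/2$, and so $p|G_t|\ge nk/2-k/2\ge nk/4$. Hence $p\rho\ge k/4$, which gives $3A+2b\le\gamma p\rho$. By~\eqref{eq:sample}, $|\rho'-p\rho|\le\gamma p\rho+b$. It follows that
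\[
|a-p\rho|\le4\gamma p\rho+3A+2b\le5\gamma p\rho ,
\]
and, by~\eqref{eq:sample} again, that
\[
(1+\gamma)p\den_{G_t}(\hat X)\ge(1-2\gamma)\rho'-3A-b\ge(1-3\gamma)p\rho-3A-2b\ge(1-4\gamma)p\rho .
\]
Thus $a/p$ and $\den_{G_t}(\hat X)$ are both within $5\gamma\rho=\eta\rho$ of $\rho$.
\end{proof}

\subsection{Space and time complexity}

\begin{theorem}\label{thm:space}
The three algorithms meet the space and time bounds of Corollaries~\ref{cor:dense} and~\ref{cor:others}.
\end{theorem}
\begin{proof}
Each cascade runs at most $T+R+1$ rounds, and each round makes at most $2nJ(L+2)$ probe calls. \textsf{MinCut} and \textsf{Cores} store the exposures and the synthetic graphs explicitly. The implemented \textsf{Cut} lists the at most $n^4$ cuts of value at most $2\mu$, which takes polynomial time by Fact~\ref{fact:cuts}.

In \textsf{Densest}, the hash function takes $O(nr_0)$ words. The \textsf{KSET}s and the loaded graphs take $\tilde O(m)$ words. The synthetic graphs are dense, so we store them implicitly. Every corrected set has the form $U[X]$ and size $|X|$. For each $w_j$ we keep the list of pairs $(X,\sigma)$ since its last reset, which takes $O(m\ln N+n)$ words. Replaying this list gives any entry of $w_j$, and hence any entry of a hybrid graph.

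It remains to maximize the score in \textsf{Dense} in small space. Let
\[
f(X)=\sum_{v\in X}(\lfloor\lambda\rfloor+\xi_v)-\bar H(U[X])+\frac{|X|}{2nN}.
\]
This function is submodular. Scores are multiples of $1/N$, so the minimizers of $f$ are the maximizers of the score that have least cardinality. Minimizers of a submodular function are closed under intersection, so there is exactly one. The function $2nNf$ has integer values bounded by $\mathrm{poly}(n,J,\Delta)$. Fact~\ref{fact:sfm} therefore finds the minimizer in polynomial time and $O(n)$ words. The same routine without noise, run for $\lambda=0,\dots,nJ$, finds the pair $(\hat X,a)$ in \textsf{Solve}. The total space is $\tilde O(m)=\tilde O(n/(\eta^2\eps))$.
\end{proof}

\section{Densest Subgraph: Tight Bounds on the Error}\label{sec:lb}

\subsection{Lower bound}

The following bound places no restriction on space or time. It concerns algorithms that release a vertex set.

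\begin{theorem}\label{thm:lb}
There are constants $c,C>0$ such that the following holds. Let $0\le\delta\le\eps\le c$, $0\le\eta\le c$, $n\ge C/\eps$ and $T\ge C/\eps^2$. Suppose that on every stream, with probability at least $0.99$, an $(\eps,\delta)$-DP algorithm outputs an $(\eta,\alpha)$-approximate densest subgraph at all times. Then
\[
\alpha=\Omega\Big(\min\Big\{\frac1{\eta\eps},\ \sqrt{\frac n\eps},\ \frac{T^{1/6}}{\eps^{2/3}}\Big\}\Big).
\]
\end{theorem}

The proof, in Appendix~\ref{app:lb}, is a correlation attack in the spirit of~\cite{DN03}. Some target vertices have secret random neighborhoods. The stream repeatedly builds and removes a public clique. A nearly densest set must tend to include the targets that have unusually many neighbors in the clique. Over many cliques, this reveals too much about the neighborhoods.

\subsection{Upper bound for purely additive error}

Densities are at most $n$. Taking $\eta=1/\sqrt{n\eps}$ in Corollary~\ref{cor:dense}, and $\eta=0$ in Theorem~\ref{thm:lb}, gives the following.

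\begin{corollary}
For $0<\delta\le\eps\le c$, $n\ge C/\eps$ and $T\ge n^3$, the optimal purely additive error for releasing a densest subgraph is $\sqrt{n/\eps}$, up to factors polylogarithmic in $T/\delta$.
\end{corollary}

\section{Conclusions}

Once a $(1+\eta)$-approximation is allowed, deletions cost only logarithmic factors in the additive error for densest subgraph, minimum cut and core numbers. For densest subgraph the same is true of space. Three questions remain. We do not know whether minimum cut and core numbers can be handled in $\tilde O(n)$ space, or whether our bounds hold with $\delta=0$. Our method also does not cover maximum matching size. It needs certificates that can be published privately, and a matching is not such a certificate.

\appendix

\section{Additional Tools}

\begin{fact}[\cite{BR94}]\label{fact:br}
Let $r\ge4$ be even, and let $Y$ be a sum of $r$-wise independent variables in $[0,1]$ with $\E Y=\mu$. Then $\Pr[|Y-\mu|>y]\le8\big((r\mu+r^2)/y^2\big)^{r/2}$ for all $y>0$.
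\end{fact}

\begin{fact}[\cite{KS96,VY92}]\label{fact:cuts}
If $\mc(H)=\mu>0$ and $q\ge1$ is an integer, then at most $n^{2q}$ cuts have value at most $q\mu$. The cuts of $H$ can be listed in order of value with polynomial delay.
\end{fact}

\begin{fact}\label{fact:sfm}
A submodular function $f:2^{[n]}\to\mathbb Z\cap[-K,K]$ can be minimized with $\mathrm{poly}(n,K)$ evaluations and time, and $O(n)$ words of working space.
\end{fact}

Fact~\ref{fact:sfm} is a standard consequence of~\cite{Lov83}. The Lov\'asz extension of $f$ is convex on $[0,1]^n$ and has the same minimum as $f$. A subgradient, of norm $O(K\sqrt n)$, is obtained by sorting the coordinates and evaluating $f$ on the prefixes. After $O(n^2K^2)$ steps of projected subgradient descent, some iterate has value less than $\min f+1$. One of its prefixes is a minimizer.

\section{Additional details on the probes}\label{app:probes}

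\begin{proof}[Proof of Lemma~\ref{lem:local}]
\textsf{Test}. If $e\notin Q$, the two distributions are equal. Otherwise adding $\one_e$ amounts to shifting $\xi$ by one, which gives (a). The only outcome that is not a hit is $\bot$, which gives (b).

\textsf{Cut}. Adding $\one_e$ multiplies the weight of each hit by $\exp(-\eps_0)$ and leaves the other weights alone. The normalizing sum is multiplied by a factor in $[\exp(-\eps_0),1]$. This gives (a). It also gives (b), since the probabilities of all other outcomes change by the same factor.

\textsf{Dense}. Rounding commutes with adding $\one_e$. So adding $\one_e$ raises the score of each set containing both ends of $e$ by one, and changes no other score. Suppose $X$ does not contain both ends and wins on $H+\one_e$. Then it also wins on $H$ with the same noise. This gives (b).

For (a), fix any $X$. For each end $v$ of $e$, decrease $\xi_v$ by one if $v\in X$, and increase it by one otherwise. This translation changes the probability of a noise vector by a factor of at most $\exp(\eps_0)$. For any $Y$, it raises the score of $X$ minus the score of $Y$ by the number of ends of $e$ in $X\triangle Y$. Switching between $H$ and $H+\one_e$ changes this difference by at most one, and by zero if no end of $e$ lies in $X\triangle Y$. So if $X$ wins on one of the graphs, it wins on the other with the translated noise.
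\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $y=\exp(-\eps_0\Delta/2)=\zeta/(4n^6)$. A noise value exceeds $\Delta-2$ in absolute value with probability at most $2\exp(\eps_0)y\le\zeta/n$. This handles \textsf{Test} and \textsf{Dense}.

For \textsf{Cut}, assume $\mu\ge\Delta$. The normalizing sum is at least $\exp(-\eps_0\min\{\mu,\lambda\})$. Consider $\bot$ and the at most $n^4$ cuts of value at most $2\mu$. Those with value above $\min\{\mu,\lambda\}+\Delta/2$ have total probability at most $(n^4+1)y\le\zeta/2$. For $q\ge2$, by Fact~\ref{fact:cuts}, the cuts with value in $(q\mu,(q+1)\mu]$ have total probability at most
\[
n^{2q+2}\exp(-\eps_0(q-1)\mu)\le(n^6y)^{q-1}=(\zeta/4)^{q-1}.
\]
These terms sum to at most $\zeta/2$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:analysis}}\label{app:analysis}

\subsection{Proof of Lemma~\ref{lem:cert}}

We first check the calls made by \textsf{Solve}. The assumptions hold by construction, except perhaps for the sets $Q_i^-$. The sequence $(k_l)$ is nondecreasing, so $S_i$ is a suffix of the ordering, and its first vertex $v_l$ has $d_l=k_i$. That vertex has minimum degree within $S_i$. Hence $H_0(Q_i^-)\ge k_i$.

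Next we bound $a_J$. For $\sigma=+$ we have
\[
a_J\le(1+2\kappa)^J(a+3J\Delta)\le(1+\gamma)a+A,
\]
since $(1+2\kappa)^J\le\exp(\gamma/2)\le1+\gamma$. For $\sigma=-$ we have $a_J\ge(1-\gamma)a-3J\Delta$. In particular, if the procedure passes at once because $a_J<2\Delta$, then $(1-\gamma)a-A<0$ and there is nothing to prove.

Otherwise we show by induction that, once tier $j$ is passed,
\begin{equation}\label{eq:inv}
\sigma\big(H_j(Q)-a_js(Q)\big)\le0\qquad\text{for all }Q\in\cQ.
\end{equation}
This holds for $j=0$ by assumption, and for $j=J$ it gives item~3. Assume it holds for $j-1$. We show that either tier $j$ is passed and~\eqref{eq:inv} holds, or tier $j$ returns a set $Q$ with
\begin{equation}\label{eq:viol}
\sigma\big(H_j(Q)-\lambda_js(Q)\big)\ge-\Delta s(Q).
\end{equation}

For \textsf{Test}, this follows from $|\xi|\le\Delta s(Q)$. For \textsf{Dense}, the outcome $\bot$ means that every score is at most $0$. Rounding changes $H_j(U[X])$ by at most $1$, so then $H_j(U[X])\le(\lambda_j+\Delta)|X|=a_j|X|$ for all $X\neq\emptyset$. A returned set has positive score, so it satisfies $H_j(U[X])\ge(\lambda_j-\Delta)|X|$.

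For $\cQ_{\rm cut}$, the condition $a_J\ge2\Delta$ implies $a_0\ge\dots\ge a_J\ge2\Delta$. Let $K_i=H_j+2^{-i}w_j$. Entrywise $K_0\ge H_{j-1}$, so $\mc(K_0)\ge a_{j-1}\ge\Delta$. Suppose $\mc(K_i)\ge\Delta$ and the call on $K_i$ returns $\bot$. Since the call is good,
\[
\mc(K_i)\ge\lambda_j-\Delta/2=a_j+\Delta/2 .
\]
As $K_{i+1}\ge K_i/2$, we get $\mc(K_{i+1})\ge\Delta$. This proves item~1. If all $L+1$ calls return $\bot$, then $\mc(H_j)\ge\mc(K_L)-1\ge a_j$, because $2^{-L}w_j(U)\le1$. If a call returns $Q$, then $H_j(Q)\le K_i(Q)\le\lambda_j+\Delta/2$, which gives~\eqref{eq:viol}.

It remains to prove item~2. Combine~\eqref{eq:viol} with~\eqref{eq:inv} for $j-1$. For $\sigma=+$ this gives
\[
H_j(Q)\ge(a_j-2\Delta)s(Q)\ge(1+2\kappa)H_{j-1}(Q)+\Delta s(Q).
\]
So $g\ge\Delta s(Q)$, and $H_j(Q)=g+H_{j-1}(Q)\le g+g/(2\kappa)\le g/\kappa$. For $\sigma=-$ it gives
\[
H_j(Q)\le(a_j+2\Delta)s(Q)\le(1-\kappa)H_{j-1}(Q)-\Delta s(Q).
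\]
So $g\ge\kappa H_{j-1}(Q)+\Delta s(Q)$. In both cases~\eqref{eq:useful} holds.\qed

\subsection{Proof of Lemma~\ref{lem:couple}}

Give the two algorithms the same hash function, binary mechanism and noise values. Couple their calls to \textsf{Cut} so that, on the same input with $\mu\ge\Delta$, they agree whenever the ideal outcome is $\bot$ or a cut of value at most $2\mu$. This is possible because the implemented distribution is the ideal one conditioned on that event.

Let $\mathcal E$ be the intersection of the following four events, each of which fails with probability at most $\beta_0/4$. The last three concern only \textsf{Densest}.
\begin{enumerate}
\item \emph{All probe calls of the ideal algorithm are good.} It makes at most $(L+1)(T+R+1)\cdot2nJ(L+2)\le\Pi$ calls, and Lemma~\ref{lem:good} applies to each.
\item \emph{$|\hat m_t-|G_t||\le\alpha_0\le k$ for all $t$.} This is Fact~\ref{fact:bm}.
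\item \emph{Inequality~\eqref{eq:sample} always holds.} Apply Fact~\ref{fact:br} to $Y=G_t^i(U[X])$ with $r=r_0|X|$ and $y=\gamma\E Y+2r/\gamma$. Since $y^2\ge4(r\E Y+r^2)$, the failure probability is at most $8\cdot2^{-r_0|X|}$. Summing over $X$, $t$ and $i$ gives at most $16nT(L+1)2^{-r_0}\le\beta_0/4$.
\item \emph{$\textsf{KSET}_{i_t}$ recovers $G_t^{i_t}$ whenever $|G_t^{i_t}|\le m$.} The level $i_t$ and the graph $G_t^{i_t}$ are independent of the randomness of the \textsf{KSET}s. So Lemma~\ref{lem:kset} and a union bound over $t$ apply.
\end{enumerate}
On $\mathcal E$ we have $2^{-i_t}|G_t|\le nk+k\le2nk$. Taking $X=V$ in~\eqref{eq:sample} gives $|G_t^{i_t}|\le2(1+\gamma)nk+bn\le m$. Hence the two algorithms load the same graphs. By item~1 of Lemma~\ref{lem:cert}, every ideal call to \textsf{Cut} has $\mu\ge\Delta$. So no implemented probe aborts, and the two runs agree step by step.\qed

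\subsection{Proof of Lemma~\ref{lem:charge}}

Consider a node with a local pair $P,P'$. Let $p$ be the probability of a hit under $P$, and let $Z=\ln(P(o)/P'(o))$ for $o\sim P$. By (b), the outcomes that are not hits contribute no more to $\|P-P'\|_1$ than the hits do. So by (a),
\[
\|P-P'\|_1\le2(\exp(\eps_0)-1)p\le4\eps_0p .
\]
We have $\sum_oP'(o)Z(o)\le0$ by Jensen's inequality, and $|z|\le2|1-\exp(-z)|$ for $|z|\le1$. Hence
\[
\E Z\le\sum_o(P(o)-P'(o))Z(o)\le4\eps_0^2p,\qquad \E Z^2\le2\eps_0\|P-P'\|_1\le8\eps_0^2p .
\]
Let $\nu=4\ln(2/\delta)/\eps\ge1$ and $\omega=40\nu^2\eps_0^2=\ln(2/\delta)/M\le1/4$. Put $Y=\nu Z-\omega\one_{\rm hit}$. Then $Y\le1$, so $\exp(Y)\le1+Y+Y^2$. Also $Y^2\le2\nu^2Z^2+2\omega^2\one_{\rm hit}$. Therefore
\[
\E\exp(Y)\le1+p\big(4\nu\eps_0^2-\omega+16\nu^2\eps_0^2+2\omega^2\big)\le1+p\big(20\nu^2\eps_0^2-\omega/2\big)=1 .
\]
At the other nodes set $Z=Y=0$. Then $\exp(\sum Y)$ is a supermartingale under $\mathbf P$. There are at most $M$ hits, so $\E\exp(\nu\sum Z)\le\exp(\omega M)=2/\delta$. By Markov's inequality,
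\[
\mathbf P\Big[\sum Z>\eps/2\Big]\le\frac2\delta\exp(-\nu\eps/2)=\frac\delta2 .
\]
The sum $\sum Z$ equals $\ln(\mathbf P/\mathbf P')$ at the leaf reached, and the lemma follows.\qed

\section{Omitted Proofs from Section~\ref{sec:lb}}\label{app:lb}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $r=\lfloor1/(4000\eps)\rfloor$. Let $d$ be the largest power of two with
\[
\eta\sqrt d\le1/2000,\qquad 5dr/2\le n,\qquad 2d^3r^2\le T .
\]
For suitable $c$ and $C$ we have $r\ge1$ and $d\ge2^{18}$. It suffices to prove $\alpha\ge r\sqrt d/500$. Put $K=dr$ and $u=\alpha+2\eta K+1/2$. Each of the last two terms is at most $r\sqrt d/1000$, so it suffices to prove $u\ge r\sqrt d/250$. We may therefore assume $u\le K/4$.

\emph{The stream.} There are $2d$ disjoint groups $B_{i,\pm1}$, $i\in[d]$, of $r$ vertices each, and $K/2$ target vertices. Any remaining vertices stay isolated. We delete them from the outputs, which does not lower the density; if nothing is left we substitute one target. Each target $v$ has an independent uniform secret $x_v\in\{\pm1\}^d$.

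The stream begins with one timestep for each pair of a target and a group vertex. The edge between $v$ and a vertex of $B_{i,s}$ is inserted if $x_{v,i}=s$, and otherwise the update is empty. Then, for each row $q$ of a $d\times d$ Hadamard matrix, the stream inserts a clique on the $K$ vertices of $C_q=\bigcup_iB_{i,q_i}$ and deletes it again. Let $X_q$ be the output when this clique is complete. The length is at most $K^2+dK^2\le T$, and we pad with empty updates.

\emph{Accuracy forces correlation.} Fix $q$, and let $G$ be the graph when $X_q$ is output. Target $v$ has $K/2+y_{v,q}$ neighbors in $C_q$, where $y_{v,q}=\frac r2\langle x_v,q\rangle$. Let $z_{v,q}=\one[v\in X_q]$. The set $X_q\cap C_q$ spans at most $K/2$ edges per vertex, and a group vertex outside $C_q$ has degree at most $K/2$. Therefore
\begin{equation}\label{eq:lbup}
G(U[X_q])\le\frac K2|X_q|+\sum_vz_{v,q}y_{v,q}.
\end{equation}
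Let $S_q=\sum_v\max\{y_{v,q},0\}$. The set $C_q$ together with the targets having $y_{v,q}>0$ has between $K$ and $3K/2$ vertices. Its density is at least $K/2-1/2+2S_q/(3K)$. All densities are at most $2K$, so an accurate output satisfies
\[
\den_G(X_q)\ge K/2+2S_q/(3K)-u .
\]
In particular $|X_q|\ge2\den_G(X_q)\ge K/2$. Also $|X_q|\le5K/2$, so~\eqref{eq:lbup} gives
\begin{equation}\label{eq:lblow}
\sum_vz_{v,q}y_{v,q}\ge S_q/3-5Ku/2 .
\end{equation}

Let $Y$ be the average of $z_{v,q}y_{v,q}$ over all $v$ and $q$, and let $Y^*$ be the average of $\max\{y_{v,q},0\}$. Put $\mu_v=\frac1d\sum_qz_{v,q}\,q$. The rows are orthogonal, so $\|\mu_v\|_2\le1$. Since $Y$ is the average of $\frac r2\langle x_v,\mu_v\rangle$ over $v$, we get $|Y|\le r\sqrt d/2$. The same bound holds for $Y^*$, which corresponds to one particular choice of $z$.

The variable $\langle x_v,q\rangle$ is symmetric, with second moment $d$ and fourth moment at most $3d^2$. H\"older's inequality gives $\E|\langle x_v,q\rangle|\ge\sqrt{d/3}$, and hence $\E Y^*\ge r\sqrt d/(4\sqrt3)$. By~\eqref{eq:lblow}, $Y\ge Y^*/3-5u$ with probability at least $0.99$. In all cases $Y\ge Y^*/3-\frac23r\sqrt d$. Thus
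\begin{equation}\label{eq:lbacc}
\E Y\ge\Big(\frac1{12\sqrt3}-\frac{0.02}3\Big)r\sqrt d-5u\ge0.04\,r\sqrt d-5u .
\end{equation}

\emph{Privacy limits correlation.} On neighboring streams the outputs are within total variation distance $\exp(\eps)-1+\delta\le3\eps$. Flipping $x_{v,i}$ takes $2r$ steps between neighboring streams. So the output distributions $P_\pm$ conditioned on $x_{v,i}=\pm1$ are within distance $\tau=6r\eps\le0.0015$. The coordinate $\mu_{v,i}$ is a function of the output. By the Cauchy--Schwarz inequality,
\[
\E[x_{v,i}\mu_{v,i}]=\frac12\sum_o\mu_{v,i}(o)\big(P_+(o)-P_-(o)\big)\le\frac12\sqrt{2\tau}\sqrt{2\E\mu_{v,i}^2}=\sqrt{\tau\,\E\mu_{v,i}^2}.
\]
Summing over $i$ and using $\|\mu_v\|_2\le1$ gives $\E\langle x_v,\mu_v\rangle\le\sqrt{\tau d}$. Hence $\E Y\le0.02\,r\sqrt d$. Together with~\eqref{eq:lbacc}, this gives $u\ge r\sqrt d/250$.
\end{proof}

\end{document}
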